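\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\en}{\mathsf{e}}

\title[Smooth inclusions and an arbitrary single measurement]{Determination of smooth and elliptic inclusions in Calder\'on's problem by an arbitrary single partial boundary measurement}
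\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a planar inclusion of known conductivity from the voltage produced, on part of the boundary, by one arbitrary nonzero current. We prove that such a measurement distinguishes any two $C^2$ inclusions whose distance is small compared with their radii of curvature. The threshold does not depend on the current. Consequently the number of inclusions with a given curvature bound that share a measurement is finite, with a bound independent of the current. We then prove global uniqueness and Lipschitz stability for ellipses whose distance from the boundary exceeds five times their width. Both results rest on an exact weighted identity, which replaces the monotonicity principle for inclusions whose boundaries cross.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats Calder\'on's problem \cite{Ca} when only one experiment is available and the experimenter has no control over the current. Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain, and let $D\Subset\Omega$ be an inclusion of known conductivity $k>0$, $k\neq1$. A current $g\in H^{-1/2}(\p\Omega)$ with $\langle g,1\rangle=0$ generates the potential $u\in H^1(\Omega)$ solving
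\begin{equation}\label{EQ}
\begin{cases}
\mathrm{div}\big((1+(k-1)\chi_D)\nabla u\big)=0&\text{in }\Omega,\\
\p_\nu u=g&\text{on }\p\Omega,\\
\int_{\p\Omega}u=0.
\end{cases}
\end{equation}
The inverse problem is to find $D$ from $g$ and the restriction of $u$ to a nonempty open set $\Gamma_0\subset\p\Omega$.

If the voltage is known on $\p\Omega$ for all currents, every bounded measurable planar conductivity is determined \cite{AP}. For one current, global results concern special shapes. Friedman and Isakov \cite{FI} treated convex polygons whose distance from $\p\Omega$ exceeds their diameter. Barcel\'o, Fabes and Seo \cite{BFS} removed this condition for special currents, and Seo \cite{Seo} treated general polygons with two currents. Liu and Tsou \cite{LT} proved a double logarithmic stability estimate for convex polygons and one partial measurement; see \cite{Ha,Ts} for later work. These arguments use the singularity of $u$ at a corner, and \cite{LTY} uses points of high curvature in a similar way. Discs and balls were treated by Kang and Seo \cite{KS1,KS2}. The next case, that of ellipses, is recorded as open in \cite{LT}; see also \cite{AK}. Results for random inputs, such as \cite{APSS}, give no information about a prescribed current.

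For inclusions of general shape, the closest earlier result is the local uniqueness theorem of Alessandrini, Isakov and Powell \cite{AIP}; see also \cite{BFI,AI}. It assumes that $\nabla u$ has index zero on $\p\Omega$, which is arranged by a special choice of the input. A non-vanishing condition on $\nabla u$ also appears in \cite{LT}. Global uniqueness for smooth inclusions is listed as an open problem in \cite{Al}, even for two measurements.

We prove two theorems, both valid for \emph{every} nonzero current. The first gives local uniqueness for all simply connected $C^2$ inclusions, in an explicit neighbourhood that does not depend on the current or on $\Omega$. It implies that one measurement leaves only a bounded number of candidates. The second answers the question about ellipses under a distance condition of Friedman--Isakov type, with a Lipschitz stability estimate. We have not been able to remove this distance condition.

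The main tool is the identity of Proposition \ref{prop:id}. Two nested inclusions are distinguished by comparing energies. When the boundaries cross, the components of the symmetric difference contribute to the energy with opposite signs. We correct these signs with a weight that is holomorphic in $D_1\cap D_2$, real on its boundary, and changes sign at the crossing points. The contribution of $D_1\cap D_2$ then becomes the area of the image of a holomorphic function, and so has a sign as well. The complex form of the transmission conditions and the expansions in elliptic coordinates that we use are classical. The use of a Riemann--Hilbert problem for the linearized equation goes back at least to \cite{BFI,AIP}. To our knowledge the identity, which involves no linearization and no count of critical points, is new.

Section \ref{MR} states the results. Section \ref{Cont} carries the data from the boundary to the inclusions, and Section \ref{Integral} proves the identity. Uniqueness is proved in Section \ref{PROOF} and stability in Section \ref{Stab}.

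\section{Statement of the main results}\label{MR}

Throughout, $g\neq0$ is fixed, $\R^2$ is identified with $\C$, and $d_{\mathcal H}$ is the Hausdorff distance. We write $u_j$ for the solution of \eqref{EQ} with $D=D_j$, and we put
\[
\mu=\frac{1-k}{1+k},\qquad 0<|\mu|<1.
\]

\begin{definition}\label{def:class}
(1) For $r>0$, the class $\mathcal D_r$ consists of the Jordan domains $D\Subset\Omega$ of class $C^2$ that have an interior and an exterior tangent disc of radius $r$ at every boundary point.

(2) For an ellipse $D$ with semi-axes $a\geq b>0$, set
\[
q=\frac{a-b}{a+b},\qquad \lambda=\min\{10,q^{-1/2}\}.
\]
Let $D^*$ be the closed confocal ellipse whose semi-axes have sum $\lambda(a+b)$. The class $\mathcal E$ consists of the ellipses, discs included, with $D^*\subset\Omega$.
\end{definition}

\begin{theorem}\label{thm:local}
There are absolute constants $c_0,C_0>0$ with the following property. If $D_1,D_2\in\mathcal D_r$ satisfy
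\[
d_{\mathcal H}(\p D_1,\p D_2)\leq c_0\,\mu^2r
\]
and $u_1=u_2$ on $\Gamma_0$, then $D_1=D_2$. Moreover, at most
\[
\exp\big(C_0\,\mu^{-4}r^{-2}(\diam\Omega)^2\big)
\]
members of $\mathcal D_r$ produce the same voltage on $\Gamma_0$.
\end{theorem}

\begin{theorem}\label{thm:ell}
If $D_1,D_2\in\mathcal E$ and $u_1=u_2$ on $\Gamma_0$, then $D_1=D_2$. For every compact family $\mathcal E_0\subset\mathcal E$ there is a constant $C=C(\Omega,\Gamma_0,k,g,\mathcal E_0)$ such that
\begin{equation}\label{lip}
d_{\mathcal H}(D_1,D_2)\leq C\|u_1-u_2\|_{L^2(\Gamma_0)},\qquad D_1,D_2\in\mathcal E_0.
\end{equation}
\end{theorem}

\begin{remark}
The parametrization \eqref{jouk} below shows that $D^*$ lies within distance $(\lambda-1+\lambda^{-1})b$ of $D$. Hence $D\in\mathcal E$ whenever
\[
\dist(D,\p\Omega)>10\,b,
\]
whatever its length and whatever $k$. For a very elongated ellipse, a distance slightly larger than $b$ is enough.
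\end{remark}

\begin{remark}
An ellipse belongs to $\mathcal D_r$ with $r=b^2/a$, so Theorem \ref{thm:local} applies to ellipses arbitrarily close to $\p\Omega$. For these we obtain local uniqueness and finitely many candidates, but global uniqueness remains open. Our method is two-dimensional.
\end{remark}

\begin{remark}
The conductivity $k$ has to be known. If $\Omega$ is the unit disc, $g=\cos\theta$, and $D$ is the concentric disc of radius $\varrho$, then the voltage depends only on $\mu\varrho^2$.
\end{remark}

\section{Continuation from the boundary to the inclusion}\label{Cont}

Let $D\Subset\Omega$ be a Jordan domain of class $C^2$. Then $u$ is $C^1$ up to $\p D$ from each side \cite{LV}. Let $v$ be the stream function, defined by $\nabla v=(1+(k-1)\chi_D)(-\p_2u,\p_1u)$. The continuous function $\mathcal U=u+iv$ has the form
\begin{equation}\label{pot}
\mathcal U=F\quad\text{in }\Omega\setminus D,\qquad \mathcal U=f+\mu\ov f\quad\text{in }\ov D,
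\end{equation}
where $F$ is holomorphic in $\Omega\setminus\ov D$ and $f=(ku+iv)/(1-\mu)$ is holomorphic in $D$. The function $f$ is not constant. Otherwise $u$ would have trivial Cauchy data on $\p D$, hence be constant, and $g$ would vanish. By Cauchy's formula,
\[
F=H+R,
\]
where $H$ is holomorphic in $\Omega$, and $R$ is holomorphic in $\C\setminus\ov D$ and vanishes at infinity.

Now let $D_1,D_2$ be two such domains, with $\C\setminus(\ov D_1\cup\ov D_2)$ connected, and suppose that $u_1=u_2$ on $\Gamma_0$. By unique continuation from Cauchy data, and after adding a constant to $v_2$,
\begin{equation}\label{outside}
\mathcal U_1=\mathcal U_2\quad\text{in }\Omega\setminus(D_1\cup D_2).
\end{equation}
In particular $R_1=R_2$ near infinity. We shall use several times that the union of two compact convex sets in the plane has connected complement.

The following monotonicity lemma is well known.

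\begin{lemma}\label{lem:nested}
If \eqref{outside} holds and one of $D_1,D_2$ contains the other, then $D_1=D_2$.
\end{lemma}

\begin{proof}
Label the inclusions so that the conductivities satisfy $\gamma_1\leq\gamma_2$. Since $u_1=u_2$ on $\p\Omega$, Dirichlet's principle gives
\[
\langle g,u_1\rangle=\int_\Omega\gamma_1|\nabla u_1|^2\leq\int_\Omega\gamma_1|\nabla u_2|^2\leq\int_\Omega\gamma_2|\nabla u_2|^2=\langle g,u_1\rangle.
\]
If $D_1\neq D_2$, then $\nabla u_2$ vanishes on an open set. By unique continuation $u_2$ is then constant, which is impossible.
\end{proof}

We turn to ellipses. An ellipse with centre $z_0$ is parametrized by
\begin{equation}\label{jouk}
z=z_0+\ell\,(w+q/w),\qquad |\ell|=(a+b)/2,
\end{equation}
with $\p D$ corresponding to $|w|=1$. Let $w(z)$ be the root of \eqref{jouk} of larger modulus, and put $\rho(z)=\log|w(z)|$. The function $\rho$ is subharmonic in $\C$. It is harmonic off the focal segment and equals $\log\sqrt q$ on it. Also $\rho(z)-\log|z|$ is bounded near infinity, and
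\[
D=\{\rho<0\},\qquad D^*=\{\rho\leq\log\lambda\}.
\]
We call the compact convex set $K=\{\rho\leq-\log\lambda\}$ the \emph{core} of $D$. It is the focal segment when $q\geq10^{-2}$.

\begin{lemma}\label{lem:faber}
Let $D\in\mathcal E$. Then $R=\sum_{n\geq1}r_nw^{-n}$, where the series converges in a neighbourhood of $\{|w|\geq1/\lambda\}$ and is not identically zero. In particular $R$ extends holomorphically to $\C\setminus K$. The function $f$ extends holomorphically across $\p D$.
\end{lemma}

\begin{proof}
A polynomial in $z$ is invariant under $w\mapsto q/w$. By approximation, the Fourier series of $f$ and $H$ on $|w|=1$ have the form
\[
f=a_0+\sum_{n\geq1}a_n(w^n+q^nw^{-n}),\qquad H=h_0+\sum_{n\geq1}h_n(w^n+q^nw^{-n}).
\]
Comparing coefficients in $H+R=f+\mu\ov f$ gives, for $n\geq1$,
\[
h_n=a_n+\mu q^n\ov{a_n},\qquad r_n=\mu(1-q^{2n})\ov{a_n}.
\]
Since $H$ is holomorphic near $D^*$, we have $h_n=O((\lambda+\varepsilon)^{-n})$ for some $\varepsilon>0$. The same bound follows for $a_n$ and $r_n$. Some $r_n$ is nonzero because $f$ is not constant.
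\end{proof}

\begin{proposition}\label{prop:round}
Let $D_1,D_2\in\mathcal E$ be distinct, with $u_1=u_2$ on $\Gamma_0$. Then $q_1,q_2<10^{-2}$, the cores $K_1$ and $K_2$ intersect, and neither ellipse contains the other.
\end{proposition}

\begin{proof}
The last assertion is Lemma \ref{lem:nested}. The extensions of $R_1$ and $R_2$ agree in $\C\setminus(K_1\cup K_2)$. If the cores were disjoint, $R_1$ would be entire, hence zero, contrary to Lemma \ref{lem:faber}.

We may assume $q_1\geq q_2$, so that $\lambda_1\leq\lambda_2$. Suppose that $q_1\geq10^{-2}$. Then $K_1$ is the focal segment of $D_1$, and $\widetilde R(w)=\sum r_nw^{-n}$ is holomorphic near $\{|w|\geq\sqrt{q_1}\}$.

We claim that both foci of $D_1$ lie in $K_2$. If one of them does not, then $R_1$ extends holomorphically, as a function of $z$, to a neighbourhood of that focus. Therefore $\widetilde R(w)=\widetilde R(q_1/w)$ near one of the points $\pm\sqrt{q_1}$, and hence near the whole circle $|w|=\sqrt{q_1}$. This relation extends $\widetilde R$ holomorphically to the Riemann sphere, so $\widetilde R=0$. This contradiction proves the claim.

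By convexity $K_1\subset K_2$. Thus on $K_1$ we have
\[
\rho_2\leq-\log\lambda_2\leq-\log\lambda_1=\rho_1.
\]
The function $\rho_2-\rho_1$ is subharmonic and bounded above in $\C\setminus K_1$, so it is nonpositive everywhere. Hence $D_1\subset D_2$, which has been excluded.
\end{proof}

\section{A weighted integral identity}\label{Integral}

Let $D_1,D_2\Subset\Omega$ be Jordan domains of class $C^2$, neither containing the other. Put
\[
O=D_1\cap D_2,\qquad U=D_1\cup D_2,\qquad E=\p D_1\cap\p D_2.
\]
The set $E$ may be infinite. For $z\in\p O$, let $\delta(z)$ be the distance from $z$ to $E$ along $\p O$.

\begin{definition}\label{def:reg}
The pair $(D_1,D_2)$ is \emph{regular} if the following hold.
\begin{enumerate}
\item $O$ and $U$ are Jordan domains.
\item Each component $I$ of $\p O\setminus E$, together with a component $I'$ of $\p U\setminus E$ having the same endpoints, bounds a component $C_I$ of $U\setminus\ov O$.
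\item At each point of $E$, the outer normals of $D_1$ and $D_2$ make an angle smaller than $\pi/2$.
\item There is a constant $C$ such that $\dist(z,\p U)\leq C|I|\,\delta(z)$ for all $I$ and all $z\in I$. Here $|I|$ is the length of $I$.
\end{enumerate}
\end{definition}

In this section the pair is regular and \eqref{outside} holds. Constants may depend on all the data. We call $C_I$ a \emph{crescent}, and we orient $I$ so that $O$ is on its left. Put $s_I=1$ if $C_I\subset D_1$, and $s_I=-1$ if $C_I\subset D_2$. Both signs occur.

Let $\theta$ be $\pi$ times the harmonic measure in $O$ of the union of the arcs with $s_I=-1$, and let $\widetilde\theta$ be a harmonic conjugate of $\theta$. Our weight is
\[
\Psi=\exp(i\theta-\widetilde\theta),\qquad m=|\Psi|.
\]
The function $\Psi$ is holomorphic in $O$, with $0<\arg\Psi=\theta<\pi$. It is $C^1$ up to each arc $I$, and
\begin{equation}\label{sign}
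\Psi=s_I\,m\neq0\quad\text{on }I.
\end{equation}
Let $\psi$ map the unit disc conformally onto $O$, and put $d(\zeta)=\dist(\zeta,\psi^{-1}(E))$. The facts about Hardy spaces $H^p$ used below can be found in \cite{Du,Ga}.

\begin{lemma}\label{lem:weight}
There is $p>2$ such that $\psi'\in H^p$. With $\beta=p/(p-1)\in(1,2)$, we have
\begin{equation}\label{w1}
\dist(\psi(\zeta),E)\leq Cd(\zeta)^{1/\beta},\qquad |\Psi(\psi(\zeta))|\leq C/d(\zeta)\qquad(|\zeta|\leq1),
\end{equation}
and
\begin{equation}\label{w2}
\delta(\psi(\zeta))\leq Cd(\zeta)^{1/\beta},\qquad |(\log\Psi\circ\psi)'(\zeta)|\leq C/d(\zeta)\qquad(|\zeta|=1).
\end{equation}
Moreover $\Psi\circ\psi\in H^{t}$ for all $t<1$.
\end{lemma}

\begin{proof}
By Definition \ref{def:reg}(3), $O$ is locally the region above a graph with Lipschitz constant less than one. The conformal map of a half-plane onto such a region, fixing infinity, has a derivative whose argument is bounded by a number less than $\pi/4$ \cite{Ke}. By Zygmund's theorem on conjugates of bounded functions, this derivative is locally in $L^p$ on the boundary for some $p>2$. By reflection, $\psi$ differs locally from that map by an analytic change of variable. Hence $\psi'\in H^p$. The first bounds in \eqref{w1} and \eqref{w2} follow from H\"older's inequality and the H\"older continuity of $\psi$ with exponent $1/\beta$.

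The function $\Psi\circ\psi$ has positive imaginary part, so it belongs to $H^t$ for $t<1$. By \eqref{sign}, its Herglotz measure is supported on $\psi^{-1}(E)$, which gives the second bound in \eqref{w1}. Finally, $\theta\circ\psi$ is bounded, and constant on each arc of the circle complementary to $\psi^{-1}(E)$. Reflection and the interior gradient estimate give the second bound in \eqref{w2}.
\end{proof}

Define
\[
W=\mathcal U_1-\mathcal U_2,\qquad V=\frac{W-\mu\ov W}{1-\mu^2}.
\]
These functions are Lipschitz on $\ov U$ and vanish on $\p U$. In $\ov O$ we put
\[
G=f_1-f_2,\qquad M=\tfrac12(f_1+f_2),
\]
so that $W=G+\mu\ov G$ and $V=G$ there. By Definition \ref{def:reg}(4),
\begin{equation}\label{Gsmall}
G=0\ \text{ on }E,\qquad |G|\leq C|I|\,\delta\ \text{ on }I.
\end{equation}

On the crescent $C_I$ we set $(f_I,F_I)=(f_1,F_2)$ if $s_I=1$, and $(f_I,F_I)=(f_2,F_1)$ if $s_I=-1$. Both functions are holomorphic in $C_I$, and \eqref{pot} gives
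\begin{equation}\label{WV}
s_IW=f_I+\mu\ov{f_I}-F_I,\qquad s_IV=f_I-\frac{F_I-\mu\ov{F_I}}{1-\mu^2}.
\end{equation}
Consider the one-form
\[
\omega_I=W\,df_I+V\,dF_I .
\]
It is a multiple of $dz$, and it vanishes on the outer arc $I'$. By \eqref{WV},
\begin{equation}\label{domega}
d\omega_I=2i\,s_I\,\mu\,\en_I\,dA,\qquad \en_I=|f_I'|^2+\frac{|F_I'|^2}{1-\mu^2},
\end{equation}
where $dA$ is the area element. Since $f_I$ is not constant, $\en_I>0$ almost everywhere. Put
\[
J_I=\frac{s_I}{2\mu}\int_I m\,\im\omega_I .
\]
We shall compute these numbers in two ways, first from the side of $O$ and then from the side of the crescents.

\begin{proposition}\label{prop:id}
The series $\sum_IJ_I$ converges absolutely, and
\begin{equation}\label{id}
\sum_IJ_I=\int_O\big|(\sqrt\Psi\,G)'\big|^2\,dA\ \geq\ 0.
\end{equation}
\end{proposition}

\begin{proof}
Write $s=s_I$. The arc $I$ lies on the boundary of the inclusion that does not contain $C_I$. Hence on $I$
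\[
f_I=M+\tfrac s2G,\qquad F_I=\big(M-\tfrac s2G\big)+\mu\,\ov{\big(M-\tfrac s2G\big)}.
\]
Substituting these expressions, we find that along $I$
\[
\omega_I=2G\,dM+\mu\big(\ov G\,dM+G\,d\ov M\big)+\tfrac{s\mu}2\big(\ov G\,dG-G\,d\ov G\big).
\]
The middle term is real. Let $\Phi=\sqrt\Psi\,G$. Since $\arg\Psi$ is constant on $I$, we have $m\im(\ov G\,dG)=\im(\ov\Phi\,d\Phi)$ there. By \eqref{sign}, it follows that
\begin{equation}\label{onI}
s\,m\im\omega_I=2\im(\Psi G\,dM)+\mu\im(\ov\Phi\,d\Phi)\quad\text{on }I.
\end{equation}
It remains to integrate the two terms over $\p O$. The set $E$ contributes nothing, because $G=0$ there.

Lemma \ref{lem:weight} gives $m\leq C\delta^{-\beta}$ on $\p O\setminus E$. By \eqref{Gsmall},
\[
\int_{\p O}m|G|\,|dz|\leq C\sum_I|I|\int_I\delta^{1-\beta}|dz|\leq C\sum_I|I|^{3-\beta}<\infty .
\]
Since $M'$ is bounded, the function $(\Psi GM')\circ\psi\cdot\psi'$ has integrable boundary values and lies in $H^t$ for some $t>0$. By Smirnov's theorem it lies in $H^1$. Therefore
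\begin{equation}\label{cauchy}
\int_{\p O}\Psi G\,dM=0.
\end{equation}

Next, $G$ is Lipschitz and vanishes on $E$, so \eqref{w1} gives $|\Phi\circ\psi|\leq Cd^{1/\beta-1/2}$. The exponent is positive. Thus $\Phi\circ\psi$ is continuous in the closed disc and vanishes on $\psi^{-1}(E)$. On the arc $\psi^{-1}(I)$, the bounds \eqref{w1}, \eqref{w2} and \eqref{Gsmall} give
\[
|(\Phi\circ\psi)'|\leq C\,|\Psi\circ\psi|^{1/2}|\psi'|+C\,|I|\,d^{\,1/\beta-3/2}.
\]
The first term is integrable over the circle by H\"older's inequality, since $|\Psi\circ\psi|^{1/2}\in L^\beta$ and $\psi'\in L^p$. The integral of the second term over $\psi^{-1}(I)$ is at most $C|I|$. So the boundary function of $\Phi\circ\psi$ is absolutely continuous, and $(\Phi\circ\psi)'\in H^1$ by the theorem of F.~and M.~Riesz. We may therefore pass to the limit in the area formula on smaller discs, and obtain
\begin{equation}\label{area}
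\im\int_{\p O}\ov\Phi\,d\Phi=2\int_O|\Phi'|^2\,dA .
\end{equation}
The identity \eqref{id} follows from \eqref{onI}, \eqref{cauchy} and \eqref{area}.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\widetilde m$ be a complex-valued $C^1$ function on $\ov{C_I}\setminus E$ that equals $m$ on $I$. Suppose that $\widetilde m(z)=O(|z-z_*|^{-\beta})$ at each endpoint $z_*$ of $I$, and that $d\widetilde m\wedge\omega_I$ is integrable. Then
\begin{equation}\label{stokes}
J_I=-\int_{C_I}(\re\widetilde m)\,\en_I\,dA-\frac{s_I}{2\mu}\,\im\int_{C_I}d\widetilde m\wedge\omega_I .
\end{equation}
\end{lemma}

\begin{proof}
Remove from $C_I$ the discs of radius $\varepsilon$ about the two endpoints, and apply Stokes' theorem to $\widetilde m\,\omega_I$. The arc $I'$ contributes nothing, and $I$ appears with reversed orientation. On the two circular arcs $W$ and $V$ are $O(\varepsilon)$, so these arcs contribute $O(\varepsilon^{2-\beta})$. Let $\varepsilon\to0$, use \eqref{domega}, and take imaginary parts.
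\end{proof}

In view of \eqref{id}, a regular pair cannot share a measurement if we can extend $m$ to each crescent in such a way that the right-hand side of \eqref{stokes} is negative. We do this in two different ways in the next section.

\section{Proofs of the uniqueness results}\label{PROOF}

\subsection{Nearby inclusions}

\begin{proof}[Proof of Theorem \ref{thm:local}]
In this proof $C$ and $c$ denote absolute constants. Put $\varepsilon=\sqrt{c_0}\,|\mu|$, where $c_0$ is small, and suppose that $D_1\neq D_2$.

\emph{Step 1: the pair is regular.} The signed distance $d_1$ to $\p D_1$ is $C^2$ in $\{|d_1|\leq r/2\}$, where its Hessian is bounded by $2/r$. As a function of arc length on $\p D_2$, it satisfies $|d_1|\leq\varepsilon^2r$ and $|d_1''|\leq3/r$. By interpolation, $|d_1'|\leq C\varepsilon$.

The normal projection of $\p D_2$ to $\p D_1$ is therefore a covering map. It has one sheet, because $\p D_2$ is a Jordan curve. So $\p D_2$ is the normal graph over $\p D_1$ of a function $\eta$ with
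\[
|\eta|\leq\varepsilon^2r,\qquad|\eta'|\leq C\varepsilon .
\]
In particular \eqref{outside} holds, and $\eta$ takes both signs by Lemma \ref{lem:nested}.

Conditions (1)--(3) of Definition \ref{def:reg} are now clear. Each crescent is a union of normal segments $\Sigma_z$, one for each $z\in I$, joining $z$ to $I'$. The length $|\Sigma_z|$ is the corresponding value of $|\eta|$, and it vanishes at both ends of $I$. The bound on $d_1''$ gives $|\Sigma_z|\leq C|I|\delta(z)/r$, which implies condition (4). We also have
\begin{equation}\label{thin}
|\Sigma_z|\leq C\varepsilon\,\delta_*(z),\qquad\text{where }\delta_*=\min\{\delta,r\}.
\end{equation}

\emph{Step 2: the weight varies slowly.} For $z\in I$, the disc $B(z,c\delta_*(z))$ meets $\p O$ only in $I$. Let $B(x_0,\varrho)$, with $\varrho=c\delta_*(z)/4$, be the exterior tangent disc to $O$ at $z$. By the maximum principle,
\[
|\theta(x)-\theta(z)|\leq\frac\pi{\log2}\log\frac{|x-x_0|}{\varrho}\qquad\text{in }O\cap B(x_0,2\varrho).
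\]
Hence $|\p_\nu\theta(z)|\leq C/\delta_*(z)$. By the Cauchy--Riemann equations, the same bound holds for the tangential derivative of $\log m$. Extend $m$ to $C_I$ by setting $\widetilde m=m(z)$ on $\Sigma_z$. Then
\begin{equation}\label{slow}
|\nabla\widetilde m|\leq C\,\widetilde m/\delta_*(z)\quad\text{on }\Sigma_z,
\end{equation}
and $\widetilde m$ has the growth required in Lemma \ref{lem:stokes}.

\emph{Step 3: the sign of $J_I$.} By \eqref{WV}, the directional derivatives of $W$ and $V$ in $C_I$ are bounded by $3\sqrt{\en_I}$ and $3\sqrt{\en_I/(1-\mu^2)}$, respectively. Both functions vanish at the outer end of $\Sigma_z$. Since $|f_I'|\leq\sqrt{\en_I}$ and $|F_I'|\leq\sqrt{(1-\mu^2)\en_I}$, we obtain
\[
\int_{\Sigma_z}\big(|W||f_I'|+|V||F_I'|\big)\leq6\Big(\int_{\Sigma_z}\sqrt{\en_I}\Big)^2\leq6\,|\Sigma_z|\int_{\Sigma_z}\en_I .
\]
The Jacobian of the normal coordinates lies between $1/2$ and $2$. Using \eqref{thin} and \eqref{slow}, we conclude that
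\[
\int_{C_I}|d\widetilde m\wedge\omega_I|\leq C\varepsilon\int_{C_I}\widetilde m\,\en_I\,dA<\infty .
\]
Lemma \ref{lem:stokes} now gives
\[
J_I\leq-(1-C\sqrt{c_0})\int_{C_I}\widetilde m\,\en_I\,dA<0
\]
for every $I$, provided $c_0$ is small enough. This contradicts \eqref{id}, and so $D_1=D_2$.

\emph{Step 4: counting.} We may assume that $\mathcal D_r$ is nonempty, so that $r\leq\diam\Omega$. Cover $\Omega$ by at most $C\mu^{-4}r^{-2}(\diam\Omega)^2$ squares of diameter $c_0\mu^2r$. If the boundaries of two inclusions meet the same squares, they are within Hausdorff distance $c_0\mu^2r$ of each other. So an inclusion with a given measurement is determined by the set of squares that its boundary meets, and the stated bound follows.
\end{proof}

\subsection{Ellipses}

The ellipses left by Proposition \ref{prop:round} need not be close enough for Theorem \ref{thm:local}, whose threshold also depends on $k$. For them we extend $m$ holomorphically, so that the last term in \eqref{stokes} disappears.

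Let $w_j$ be the coordinate \eqref{jouk} of $D_j$, and let $\sigma_j$ be the reflection $w_j\mapsto1/\ov{w_j}$. If $q_j\leq10^{-2}$, then $\sigma_j$ is an anticonformal involution of the ring $\{1/10<|w_j|<10\}$ in the $z$-plane, and it fixes $\p D_j$ pointwise.

\begin{lemma}\label{lem:geo}
Let $D_1,D_2$ be ellipses with $q_1,q_2\leq10^{-2}$ and intersecting cores, neither containing the other. Then the pair is regular. If $C_I\subset D_1$, then the doubled crescent
\[
\widehat C=C_I\cup I'\cup\sigma_1(C_I)
\]
is well defined, lies in $\{1<|w_2|<7\}$, and satisfies $\sigma_2(\widehat C)\subset O$. The same holds with the indices interchanged.
\end{lemma}

\begin{proof}
\emph{Step 1: sizes.} After a similarity, $D_1$ is given by $z=w+q/w$ with $q=q_1$. Let $L=|\ell_2|$, and let $t$ be the distance between the centres. The core $K_j$ has semi-major axis $|\ell_j|(1/10+10q_j)\leq|\ell_j|/5$, so $t\leq(1+L)/5$.

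Each $D_j$ lies between concentric discs of radii $0.99|\ell_j|$ and $1.01|\ell_j|$. Since the ellipses are not nested, $t+1.01L>0.99$ and $t+1.01>0.99L$. Therefore
\[
0.65<L<1.54,\qquad t<0.51,\qquad 0.99L-t>0.31 .
\]
So $D_2$ contains the disc $B(0,0.31)$, and this disc contains $\{|w_1|\leq1/4\}$. If $C_I\subset D_1$, it follows that $\widehat C$ is well defined and lies in $\{1/4<|w_1|<4\}$. For $y\in\widehat C$ with $|w_2(y)|\geq1$ we then have
\begin{equation}\label{seven}
|w_2(y)|\leq(4.01+t)/L+0.01<7 .
\end{equation}

\emph{Step 2: regularity.} Let $Q_j$ be the quadratic polynomial that vanishes on $\p D_j$ and has $\Delta Q_j=-4$. Then $D_j=\{Q_j>0\}$, and
\[
Q_1(z)=\frac{(1-q^2)^2}{1+q^2}-|z|^2+\alpha\re z^2,\qquad\alpha=\frac{2q}{1+q^2}\leq0.02 .
\]
The difference $P=Q_1-Q_2$ is harmonic, so $P=P_0+\re(P_1z+P_2z^2)$ with $P_0$ real. We have
\[
Q_2(0)\geq0.999L^2-1.02\,(1+L)^2/25>0.31,\qquad|\nabla Q_2(0)|\leq2.04\,t .
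\]
Hence
\begin{equation}\label{coef}
P_0\leq0.69,\qquad|P_1|\leq1.05,\qquad|P_2|\leq0.04 .
\end{equation}
On $\p D_1$ this gives $|\nabla P|<1.2$, whereas $|\nabla Q_1|>1.9$. Thus $\nabla Q_1\cdot\nabla Q_2>0$ on $E$, which is condition (3) of Definition \ref{def:reg}. Conditions (1) and (2) hold because both boundaries are radial graphs about the origin. Condition (4) holds because $E$ is finite.

\emph{Step 3: a reflection inequality.} We claim that
\begin{equation}\label{refl}
1<|w_1(y)|\leq7\ \text{ and }\ P(y)\leq0\quad\Longrightarrow\quad\sigma_1(y)\in D_2 .
\end{equation}
Put $\xi=1/\ov{w_1(y)}=\varrho e^{i\varphi}$, so that $1/7\leq\varrho<1$. Then
\[
z:=\sigma_1(y)=\xi+q/\xi,\qquad y=\xi/\varrho^2+q\varrho^2/\xi .
\]
A direct computation gives
\begin{align*}
|z-\varrho^2y|&=(1-\varrho^2)\,q\,(\varrho+\varrho^{-1})\leq0.072\,(1-\varrho^2),\\
|z^2-\varrho^2y^2|&\leq(1-\varrho^2)(1+2q+3q^2\varrho^{-2})\leq1.04\,(1-\varrho^2),\\
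Q_1(z)&=(1-\varrho^2)(1-q^2\varrho^{-2})(1-\alpha\cos2\varphi)\geq0.97\,(1-\varrho^2).
\end{align*}
By \eqref{coef}, the first two bounds imply $P(z)-\varrho^2P(y)\leq0.81\,(1-\varrho^2)$. Therefore
\[
Q_2(z)+\varrho^2P(y)=Q_1(z)-\big(P(z)-\varrho^2P(y)\big)>0,
\]
which proves \eqref{refl}. The hypotheses of the lemma are symmetric in the two ellipses, so we also have
\begin{equation}\label{refl2}
1<|w_2(y)|\leq7\ \text{ and }\ P(y)\geq0\quad\Longrightarrow\quad\sigma_2(y)\in D_1 .
\end{equation}

\emph{Step 4: the doubled crescent.} Let $C_I\subset D_1$. On $C_I\cup I'$ we have $Q_1\geq0>Q_2$, so $P>0$ there. If $y\in\sigma_1(C_I)$, then $\sigma_1(y)\notin D_2$. By \eqref{refl} we get $P(y)>0$, and hence $Q_2(y)<Q_1(y)<0$.

Thus $P>0$ and $|w_2|>1$ on all of $\widehat C$. By \eqref{seven}, $\widehat C\subset\{1<|w_2|<7\}$, so that $\sigma_2(\widehat C)\subset D_2$. By \eqref{refl2}, $\sigma_2(\widehat C)\subset D_1$.
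\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem \ref{thm:ell}]
Suppose that $D_1\neq D_2$. By Proposition \ref{prop:round}, Lemma \ref{lem:geo} applies.

Let $s_I=1$, so that $C_I\subset D_1$ and $I\subset\p D_2$. The function $\vartheta=\theta\circ\sigma_2$ is harmonic in $\widehat C$, takes values in $(0,\pi)$, and vanishes on $I$. The boundary of $\widehat C$ consists of $I$, $\sigma_1(I)$ and two points. On these two arcs the upper limits of the bounded harmonic function $\vartheta+\vartheta\circ\sigma_1$ are at most $\pi$. Hence
\[
\vartheta+\vartheta\circ\sigma_1\leq\pi\quad\text{in }\widehat C .
\]
Since $\sigma_1$ fixes $I'$, this gives $\vartheta\leq\pi/2$ on $I'$. By the maximum principle, $\vartheta<\pi/2$ in $C_I$.

Now put $\widetilde m=\ov{\Psi\circ\sigma_2}$. This function is holomorphic in $C_I$ and equals $m$ on $I$. Its argument is $-\vartheta$, so its real part is positive. It has the growth required in Lemma \ref{lem:stokes}, by \eqref{w1} and because $\sigma_2$ is bi-Lipschitz on $\ov{C_I}$ and fixes $E$. Since $d\widetilde m$ and $\omega_I$ are both multiples of $dz$, their wedge product vanishes. Therefore
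\[
J_I=-\int_{C_I}(\re\widetilde m)\,\en_I\,dA<0 .
\]
If $s_I=-1$, the same argument applies with $\vartheta=\pi-\theta\circ\sigma_1$ and $\widetilde m=-\ov{\Psi\circ\sigma_1}$. So every $J_I$ is negative, which contradicts \eqref{id}.
\end{proof}

\section{On the stability estimate}\label{Stab}

To prove \eqref{lip} we combine uniqueness with the injectivity of the linearized problem, following the scheme used in \cite{BV,Ha}.

Write an ellipse as $D=\{z_0+Ax:|x|<1\}$, with $A$ symmetric and positive definite. Let $X=(z_0,A)$ and $\mathcal F(X)=u|_{\Gamma_0}\in L^2(\Gamma_0)$. The map $\mathcal F$ is $C^1$ on the open set of ellipses compactly contained in $\Omega$. This is seen by pulling back \eqref{EQ} with diffeomorphisms that are affine near $D$ and equal to the identity near $\p\Omega$.

The support function of $D$ is $z_0\cdot\nu+|A\nu|$. Hence a variation $\dot X=(\dot z_0,\dot A)$ moves $\p D$ with the real-analytic normal velocity
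\[
h=\dot z_0\cdot\nu+\frac{A\nu\cdot\dot A\nu}{|A\nu|}.
\]
This function vanishes identically only if $\dot z_0=0$ and $A\dot A+\dot AA=0$, that is, only if $\dot X=0$.

By \cite{HR}, $\mathcal F'(X)\dot X=\dot u|_{\Gamma_0}$, where $\dot u$ is harmonic in $\Omega\setminus\p D$, satisfies $\p_\nu\dot u=0$ on $\p\Omega$, and has the jumps
\begin{equation}\label{shape}
\dot u^+-\dot u^-=(1-k)\,h\,\p_\nu u^-,\qquad\p_\nu\dot u^+-k\,\p_\nu\dot u^-=(1-k)\,\p_\tau(h\,\p_\tau u)
\end{equation}
on $\p D$. Here $\tau$ is counterclockwise arc length, and $+$ and $-$ denote the exterior and interior limits.

\begin{proposition}\label{prop:lin}
If $D\in\mathcal E$, then $\mathcal F'(X)$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\mathcal F'(X)\dot X=0$ with $\dot X\neq0$. By unique continuation, $\dot u=0$ outside $\ov D$. By \eqref{shape}, a suitable holomorphic function $\Theta$ in $D$ with real part $\dot u$ has the boundary values
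\[
\Theta=(k-1)\,h\,\big(\p_\nu u^-+ik^{-1}\p_\tau u\big).
\]
These are real-analytic by Lemma \ref{lem:faber}. So $\Theta$ is holomorphic near $\ov D$, and it vanishes at the zeros of $h$.

Define $\Psi$ in $D$ as in Section \ref{Integral}, with $\theta$ equal to $\pi$ times the harmonic measure of $\{h<0\}$. Then $\Psi$ is meromorphic near $\ov D$. Its only poles in $\ov D$ are simple and lie at zeros of $h$. On $\p D$ we have $\Psi h>0$, except at finitely many points. Since $2\p_zu^-\,dz=(\p_\tau u+i\p_\nu u^-)\,d\tau$, Cauchy's theorem gives
\[
0=\im\int_{\p D}\Psi\,\Theta\,2\p_zu^-\,dz=(k-1)\int_{\p D}\Psi h\,\big(|\p_\nu u^-|^2+k^{-1}|\p_\tau u|^2\big)\,d\tau .
\]
Thus $u$ is constant in $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of \eqref{lip}]
The Hausdorff distance between two ellipses is at most a constant times the distance between their parameters. So if \eqref{lip} fails, there are parameters $X_n\neq Y_n$ of ellipses in $\mathcal E_0$ such that
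\[
\frac{\|\mathcal F(X_n)-\mathcal F(Y_n)\|_{L^2(\Gamma_0)}}{|X_n-Y_n|}\to0 .
\]
Along a subsequence, $X_n\to X$, $Y_n\to Y$, and $(X_n-Y_n)/|X_n-Y_n|$ tends to a unit vector $\dot X$. Then $\mathcal F(X)=\mathcal F(Y)$, so $X=Y$ by the uniqueness already proved. Since $\mathcal F$ is $C^1$, it follows that $\mathcal F'(X)\dot X=0$. This contradicts Proposition \ref{prop:lin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSS} G. S. Alberti, D. Poletti, S. Sanna and M. Santacesaria, {\it Analytic inverse problems with finitely many random measurements}, arXiv:2608.14324.

\bibitem{Al} G. Alessandrini, {\it A small collection of open problems}, arXiv:2003.11441.

\bibitem{AI} G. Alessandrini and V. Isakov, {\it Analyticity and uniqueness for the inverse conductivity problem}, Rend. Istit. Mat. Univ. Trieste, {\bf 28} (1996), 351--369.

\bibitem{AIP} G. Alessandrini, V. Isakov and J. Powell, {\it Local uniqueness in the inverse conductivity problem with one measurement}, Trans. Amer. Math. Soc., {\bf 347} (1995), 3031--3041.

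\bibitem{AK} H. Ammari and H. Kang, {\it Reconstruction of Small Inhomogeneities from Boundary Measurements}, Springer, 2004.

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, {\it Calder\'on's inverse conductivity problem in the plane}, Ann. of Math., {\bf 163} (2006), 265--299.

\bibitem{BV} V. Bacchelli and S. Vessella, {\it Lipschitz stability for a stationary 2D inverse problem with unknown polygonal boundary}, Inverse Problems, {\bf 22} (2006), 1627--1658.

\bibitem{BFS} B. Barcel\'o, E. Fabes and J. K. Seo, {\it The inverse conductivity problem with one measurement: uniqueness for convex polyhedra}, Proc. Amer. Math. Soc., {\bf 122} (1994), 183--189.

\bibitem{BFI} H. Bellout, A. Friedman and V. Isakov, {\it Stability for an inverse problem in potential theory}, Trans. Amer. Math. Soc., {\bf 332} (1992), 271--296.

\bibitem{Ca} A. P. Calder\'on, {\it On an inverse boundary value problem}, Comput. Appl. Math., {\bf 25} (2006), 133--138.

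\bibitem{Du} P. L. Duren, {\it Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FI} A. Friedman and V. Isakov, {\it On the uniqueness in the inverse conductivity problem with one measurement}, Indiana Univ. Math. J., {\bf 38} (1989), 563--579.

\bibitem{Ga} J. B. Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ha} M. Hanke, {\it Lipschitz stability of an inverse conductivity problem with two Cauchy data pairs}, arXiv:2402.04651.

\bibitem{HR} F. Hettlich and W. Rundell, {\it The determination of a discontinuity in a conductivity from a single boundary measurement}, Inverse Problems, {\bf 14} (1998), 67--82.

\bibitem{KS1} H. Kang and J. K. Seo, {\it The layer potential technique for the inverse conductivity problem}, Inverse Problems, {\bf 12} (1996), 267--278.

\bibitem{KS2} H. Kang and J. K. Seo, {\it Inverse conductivity problem with one measurement: uniqueness of balls in $\R^3$}, SIAM J. Appl. Math., {\bf 59} (1999), 1533--1539.

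\bibitem{Ke} C. E. Kenig, {\it Weighted $H^p$ spaces on Lipschitz domains}, Amer. J. Math., {\bf 102} (1980), 129--163.

\bibitem{LV} Y. Y. Li and M. Vogelius, {\it Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal., {\bf 153} (2000), 91--151.

\bibitem{LT} H. Liu and C.-H. Tsou, {\it Stable determination of polygonal inclusions in Calder\'on's problem by a single partial boundary measurement}, arXiv:1902.04462.

\bibitem{LTY} H. Liu, C.-H. Tsou and W. Yang, {\it On Calder\'on's inverse inclusion problem with smooth shapes by a single partial boundary measurement}, arXiv:2006.10586.

\bibitem{Seo} J. K. Seo, {\it On the uniqueness in the inverse conductivity problem}, J. Fourier Anal. Appl., {\bf 2} (1996), 227--235.

\bibitem{Ts} C.-H. Tsou, {\it On the stability of inverse conductivity problem for polyhedral inclusions under a single measurement}, arXiv:2605.17484.

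\end{thebibliography}

\end{document}
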